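# Macroscopic atoms of directed polymers by greedy peeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Vargas's strong localization theorems for directed polymers. A greedy procedure writes the endpoint law as a mixture of uniform laws on $k$-point sets, plus a remainder on fewer than $k$ sites. One application of Jensen's inequality then bounds the mass outside the macroscopic atoms. Applied to blocks of time, the same argument proves the Bates–Chatterjee theorem on pure atomicity in the whole low-temperature phase, without compactification and under weaker moment assumptions.

## 1. Introduction

### The model

Let $(\omega_j)$ be simple random walk on $\mathbb Z^d$, $d\ge1$, started at $0$, with law $P$ and expectation $E$. Let $\eta(j,x)$, $j\ge1$, $x\in\mathbb Z^d$, be i.i.d. copies of a non-constant real random variable $\eta$, with law $\mathbb P$ and expectation $\mathbb E$. Let $\mathcal G_j$ be generated by the environment up to time $j$. As in Vargas [V], we assume throughout that

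$$
\mathbb E|\eta|<\infty,\qquad \int_0^\infty \mathbb P(\eta>t)^{1/(d+1)}\,dt<\infty. \tag{H}
$$

The almost sure statements also use his condition

$$
\mathbb E|\eta|^\theta<\infty\quad\text{for some }\theta>1. \tag{M}
$$

For $\beta>0$ set

$$
Z_n=E\,e^{\beta\sum_{j=1}^n\eta(j,\omega_j)},\qquad 
\mu_n(d\omega)=Z_n^{-1}e^{\beta\sum_{j=1}^n\eta(j,\omega_j)}P(d\omega),\qquad 
\lambda(\beta)=\log\mathbb E e^{\beta\eta}\le\infty .
$$

By the Markov property and Jensen's inequality, $\mathbb E\log Z_n$ is superadditive. Hence $p(\beta)=\lim_n n^{-1}\mathbb E\log Z_n$ exists, and $p(\beta)\le\lambda(\beta)$.

The endpoint law $f_j(x)=\mu_{j-1}(\omega_j=x)$ is finitely supported and $\mathcal G_{j-1}$-measurable. An *$\varepsilon$-atom* of a probability vector $f$ is a site with $f(x)>\varepsilon$. The mass outside the $\varepsilon$-atoms and its time average are

$$
D(f,\varepsilon)=\sum_{x:\,f(x)\le\varepsilon}f(x),\qquad 
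\bar D_n(\varepsilon)=\frac1n\sum_{j=1}^nD(f_j,\varepsilon).
$$

### The main theorem

**Theorem 1** (Vargas). *Let $\gamma>0$.*

**(a)** *If $\lambda(\beta)=\infty$, there is $\varepsilon>0$ such that $\mathbb E\bar D_n(\varepsilon)\le\gamma$ for all $n$.*

**(b)** *Let $R=\sup\{\beta\ge0:\lambda(\beta)<\infty\}$. Assume (M), $R>0$ and $\lambda(R)/R=\infty$, where $\lambda(R)/R$ means $\operatorname{ess\,sup}\eta$ if $R=\infty$. Then there are $\varepsilon>0$ and $\beta_0\in(0,R)$ such that, for every $\beta\ge\beta_0$,*

$$\limsup_{n\to\infty}\bar D_n(\varepsilon)\le\gamma\quad\text{a.s.}$$

With $\gamma=1-\delta$, these are Theorems 3.2 and 3.7 of [V] in slightly stronger form: (a) holds for every $n$, and (b) is not restricted to $\beta<R$.

Since $D(f,\varepsilon)$ is nondecreasing in $\varepsilon$, part (a) gives $n^{-1}\sum_{j\le n}D(f_j,\varepsilon_j)\to0$ in $L^1$ for every sequence $\varepsilon_j\to0$. This implies *asymptotic pure atomicity* [V, Corollary 3.3].

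### Previous work

Carmona and Hu [CH] and Comets, Shiga and Yoshida [CSY] showed that macroscopic atoms carry a positive fraction of the mass when $p(\beta)<\lambda(\beta)$ and all exponential moments are finite. Vargas weakened their moment assumptions [V, Theorem 3.6]. His main results, stated above, show that the atoms can carry essentially all of the mass.

Bates and Chatterjee [BC] proved almost sure asymptotic pure atomicity whenever $p(\beta)<\lambda(\beta)$, assuming $\lambda(\pm2\beta)<\infty$. Bates [B] allowed general walks and required only $\lambda(\pm t)<\infty$ for some $t>\beta$. Bakhtin and Seo [BS] treated continuous space. These proofs use a compactification of the space of endpoint laws and a variational formula on it.

The hypotheses of [BC, B] exclude $\lambda(\beta)=\infty$ as well as the heavy lower tails allowed in (b). The only earlier proof of Theorem 1 in full that I know of is Vargas's.

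### What is new

We keep Vargas's strategy of comparing the increments of $\log Z_n$ with a linear upper bound. We replace its technical content as follows. Lemma numbers refer to the arXiv version of [V].

| In [V] | Here |
|---|---|
| Exact constrained minimization of $\mathbb E\log\sum_i f_iX_i$, by differentiation, compactness and three exchange arguments (Lemma 5.1) | Greedy peeling and Jensen's inequality |
| A law of large numbers uniform in $\beta$, by truncation (Lemma 5.4) | Fatou's lemma at a single $\beta$, and monotonicity of power means |
| A split into localized and delocalized times, with one martingale for each | One inequality, linear in $D$ and valid at all times |
| Linear growth of passage times, quoted from Martin [M1, M2] | A direct union bound |

Both parts of Theorem 1 come from one explicit estimate, (6) below. Section 2 contains the whole localization argument. Section 3 proves the growth bound that [V] quotes.

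The same argument also gives the following result, proved in Section 4. It is not needed for Theorem 1.

**Theorem 2.** *Suppose $p(\beta)<\lambda(\beta)<\infty$. For every $\gamma>0$ there is $\varepsilon>0$ such that $\limsup_n\mathbb E\bar D_n(\varepsilon)\le\gamma$. If (M) holds, then also $\limsup_n\bar D_n(\varepsilon)\le\gamma$ a.s.*

This contains [V, Theorem 3.6]. For simple random walk, it also contains the low-temperature pure atomicity theorems of [BC, B], with no exponential moment on the lower tail.

**Normalization.** Adding a constant to $\eta$ changes neither $\mu_n$ nor the validity of any hypothesis. From now on, $\mathbb E\eta=0$.

## 2. Proof of Theorem 1

We use the following bound, proved in Section 3. With $C=8\int_0^\infty\mathbb P(\eta>t)^{1/(d+1)}dt$, for every $\beta>0$,

$$
\mathbb E\log Z_n\le C\beta n\quad\text{for all }n,\qquad \limsup_n \frac{\log Z_n}{n}\le C\beta\quad\text{a.s.} \tag{1}
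$$

For part (b) we also use the martingale strong law [HH, Theorem 2.18]: if the increments of a martingale $M_n$ are bounded in $L^\theta$ for some $\theta>1$, then $M_n/n\to0$ a.s.

### Step 1. The gain from averaging $k$ weights

Let $\eta_1,\eta_2,\dots$ be independent copies of $\eta$. For $k\ge2$ put

$$
L_k(\beta)=\mathbb E\log\Big(\frac1k\sum_{i=1}^ke^{\beta\eta_i}\Big)
=\mathbb E\Big[\log\Big(\frac1k\sum_{i=1}^ke^{\beta\eta_i}\Big)-\frac\beta k\sum_{i=1}^k\eta_i\Big].
$$

By the AM–GM inequality, the bracket is nonnegative and vanishes only if $\eta_1=\dots=\eta_k$. So $L_k(\beta)>0$. By the strong law of large numbers, the bracket tends a.s. to $\lambda(\beta)$, whether or not this is finite. Fatou's lemma and the power mean inequality give, respectively,

$$
\liminf_{k\to\infty}L_k(\beta)\ge\lambda(\beta),\qquad \beta\mapsto L_k(\beta)/\beta\ \text{ is nondecreasing.} \tag{2}
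$$

### Step 2. Peeling

Write $u_S$ for the uniform law on a finite set $S$.

**Lemma 3.** *Let $k\ge2$. Every finitely supported probability vector $f$ on $\mathbb Z^d$ is a convex combination $f=\sum_Sa_Su_S$, over sets of size $1$ or $k$, such that*

$$\sum_{|S|=k}a_S\ \ge\ D(f,\varepsilon)-k\varepsilon\qquad\text{for all }\varepsilon>0 .$$

*Proof.* Start with $r=f$. While the support of $r$ contains a $k$-point set, take the first such set $S$ in some fixed order and subtract $(\min_Sr)\mathbf 1_S$ from $r$. Each step removes a multiple of $u_S$ and shrinks the support.

The procedure therefore stops, with $0\le r\le f$ supported on fewer than $k$ sites. Write $r$ as a combination of point masses. The sites where $f\le\varepsilon$ started with total mass $D(f,\varepsilon)$ and retain at most $k\varepsilon$. So at least $D(f,\varepsilon)-k\varepsilon$ was removed. ∎

Decompositions into uniform laws on $k$-sets are classical in sampling theory [Ma]. A greedy algorithm of this kind appears in online learning [WK].

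### Step 3. Jensen's inequality

Apply Lemma 3 to $f_j$. The resulting weights $a_{j,S}$ are $\mathcal G_{j-1}$-measurable. By concavity of the logarithm,

$$
\log\frac{Z_j}{Z_{j-1}}=\log\sum_xf_j(x)e^{\beta\eta(j,x)}
\ \ge\ \sum_Sa_{j,S}\log\Big(\frac1{|S|}\sum_{x\in S}e^{\beta\eta(j,x)}\Big)=:Y_j. \tag{3}
$$

The logarithm indexed by $S$ is independent of $\mathcal G_{j-1}$. Its mean is $0$ if $|S|=1$, and $L_k(\beta)$ if $|S|=k$. Hence

$$
\mathbb E[Y_j\mid\mathcal G_{j-1}]\ \ge\ L_k(\beta)\big(D(f_j,\varepsilon)-k\varepsilon\big). \tag{4}
$$

The same logarithm is at most $\beta\max_{x\in S}|\eta(j,x)|$ in absolute value. By convexity, $\mathbb E|Y_j|^\theta\le k\beta^\theta\,\mathbb E|\eta|^\theta$ for every $\theta\ge1$. Thus

$$M_n=\sum_{j=1}^n\big(Y_j-\mathbb E[Y_j\mid\mathcal G_{j-1}]\big)$$

is a mean-zero martingale, and under (M) we have $M_n/n\to0$ a.s.

Summing (3) and (4) over $j\le n$ gives

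$$
L_k(\beta)\big(\bar D_n(\varepsilon)-k\varepsilon\big)\ \le\ \frac{\log Z_n-M_n}{n}. \tag{5}
$$

Take expectations and use (1). For all $n\ge1$, $k\ge2$ and $\varepsilon,\beta>0$,

$$
\boxed{\ \mathbb E\bar D_n(\varepsilon)\ \le\ k\varepsilon+\frac{C\beta}{L_k(\beta)}\ } \tag{6}
$$

Under (M), letting $n\to\infty$ in (5) shows that $\limsup_n\bar D_n(\varepsilon)$ satisfies the same bound almost surely.

### Step 4. Choice of constants

Pick $\beta_0$ with $\lambda(\beta_0)/\beta_0>2C/\gamma$. In case (a), take the given $\beta$.

In case (b), such a $\beta_0$ exists in $(0,R)$ because $\lambda(\beta)/\beta\to\infty$ as $\beta\uparrow R$. For $R<\infty$ this follows from Fatou's lemma. For $R=\infty$ it follows from $\|e^\eta\|_{L^\beta}\to\|e^\eta\|_{L^\infty}$.

By (2), there is $k\ge2$ such that $L_k(\beta)/\beta>2C/\gamma$ at $\beta=\beta_0$, and hence at every $\beta\ge\beta_0$. With $\varepsilon=\gamma/(2k)$, the right side of (6) is at most $\gamma$ for all $\beta\ge\beta_0$. This proves (a) and (b). ∎

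## 3. Proof of the linear bound (1)

Linear growth under (H) is due to Martin [M1, M2], and we follow his reduction to indicator weights. For directed paths, these can be handled by the first-moment count familiar from longest increasing subsequences.

Taking maxima over walk paths, let

$$
N_n=\max_\omega\sum_{j=1}^n\eta(j,\omega_j)_+,\qquad N_n(t)=\max_\omega\#\{1\le j\le n:\eta(j,\omega_j)>t\}.
$$

Then $\log Z_n\le\beta N_n$ and $N_n\le\int_0^\infty N_n(t)\,dt$.

An *$\ell$-chain* is a set of $\ell$ space-time points on a common path, at times $0=j_0<j_1<\dots<j_\ell$ with $j_0$ excluded. We count the $\ell$-chains with $j_\ell\le u$, for real $u>0$. There are at most $u^\ell/\ell!\le(3u/\ell)^\ell$ choices of times. Given the times, AM–GM bounds the number of choices of positions by

$$\prod_{i=1}^\ell\big(3(j_i-j_{i-1})\big)^d\le(3u/\ell)^{d\ell}.$$

So there are at most $(3u/\ell)^{(d+1)\ell}$ such chains.

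Fix $t$, put $q=\mathbb P(\eta>t)^{1/(d+1)}$, and suppose $q>0$. If $N_n(t)>sqn$ for some $n$, then for some $\ell\ge1$ there is an $\ell$-chain with $j_\ell\le\ell/(sq)$ on which all weights exceed $t$. A given $\ell$-chain has all weights above $t$ with probability $q^{(d+1)\ell}$. Hence, for $s\ge6$,

$$
\mathbb P\Big(\sup_n\frac{N_n(t)}n>sq\Big)\le\sum_{\ell\ge1}(3/s)^{(d+1)\ell}\le\frac{9}{s^2-9}\le\frac{12}{s^2}.
$$

Integrating over $s$ gives $\mathbb E\sup_nN_n(t)/n\le(6+2)q$, which also holds trivially if $q=0$. Integrating over $t$ gives

$$\mathbb E\sup_n \frac{N_n}{n}\le C.$$

This proves the first half of (1).

The variable $\limsup_nN_n/n$ is unaffected by changing finitely many weights. By Kolmogorov's zero–one law it is a.s. constant, and the constant is at most $C$. This proves the second half. ∎

## 4. The whole low-temperature phase

To prove Theorem 2, we repeat Section 2 with $T$ time steps in place of one. Write $p=p(\beta)$ and $\lambda=\lambda(\beta)$. Fix an integer $T\ge1$ and set

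$$
V(j,x)=E\exp\Big(\beta\sum_{i=0}^{T-1}\eta(j+i,x+\omega_i)\Big).
$$

By the Markov property,

$$
\xi_j:=\log\frac{Z_{j+T-1}}{Z_{j-1}}=\log\sum_xf_j(x)V(j,x).
$$

The field $V(j,\cdot)$ is independent of $\mathcal G_{j-1}$. Call a set *separated* if its points are at mutual sup-norm distance greater than $2T$. On a separated set, the values of $V(j,\cdot)$ are i.i.d. They satisfy $\mathbb EV=e^{T\lambda}$ and $\mathbb E\log V=\mathbb E\log Z_{T-1}=:v_T$.

For independent copies $V_i$ of $V$, the AM–GM and Fatou argument of Step 1 gives

$$
g_k:=\mathbb E\log\Big(\frac1k\sum_{i=1}^kV_i\Big)-v_T\ \ge0,\qquad \liminf_{k\to\infty}g_k\ge T\lambda-v_T. \tag{7}
$$

Run the procedure of Lemma 3 using only separated $k$-sets. When it stops, a maximal separated subset of the support of $r$ has fewer than $k$ points, and the balls of radius $2T$ around these points cover the support. So $r$ is supported on at most $K=k(4T+1)^d$ sites. The $k$-sets therefore carry weight at least $D(f_j,\varepsilon)-K\varepsilon$.

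In Jensen's inequality, as in Step 3, singletons now contribute mean $v_T$ and $k$-sets contribute mean $v_T+g_k$. Therefore

$$
\mathbb E[\xi_j\mid\mathcal G_{j-1}]\ \ge\ v_T+g_k\big(D(f_j,\varepsilon)-K\varepsilon\big). \tag{8}
$$

The sum of the $\xi_j$ telescopes:

$$
\sum_{j=1}^n\xi_j=\sum_{i=0}^{T-1}\big(\log Z_{n+i}-\log Z_i\big). \tag{9}
$$

### The bound in mean

By (9), $n^{-1}\sum_{j\le n}\mathbb E\xi_j\to Tp$. So (8) gives, whenever $g_k>0$,

$$
\limsup_n\mathbb E\bar D_n(\varepsilon)\le K\varepsilon+\frac{Tp-v_T}{g_k}. \tag{10}
$$

Since $v_T/T\to p<\lambda$, we can choose $T$ such that

$$T\lambda-v_T>0,\qquad Tp-v_T<\tfrac\gamma2\,(T\lambda-v_T).$$

By (7), we can then choose $k\ge2$ with $g_k>0$ and $Tp-v_T<\frac\gamma2 g_k$. With $\varepsilon=\gamma/(2K)$, the right side of (10) is at most $\gamma$.

### The almost sure bound

Assume (M), with $\theta\le2$ without loss of generality. It remains to replace the expectations above by almost sure limits, which takes only standard martingale estimates.

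Let $h$ be a random probability vector independent of the layer $\eta(j,\cdot)$, and let $\zeta=\log\sum_xh(x)e^{\beta\eta(j,x)}$. Jensen's inequality gives $\zeta_-\le\beta\sum_xh(x)|\eta(j,x)|$, and we have $\zeta_+^\theta\le e^\zeta$. Thus

$$
\mathbb E|\zeta|^\theta\le c:=\beta^\theta\,\mathbb E|\eta|^\theta+e^\lambda. \tag{11}
$$

Each $\xi_j$ is a sum of $T$ variables of this form. So the variables $\xi_j-\mathbb E[\xi_j\mid\mathcal G_{j-1}]$ are bounded in $L^\theta$. They are martingale differences along each residue class of $j$ modulo $T$. By the martingale strong law,

$$
\frac1n\sum_{j=1}^n\big(\xi_j-\mathbb E[\xi_j\mid\mathcal G_{j-1}]\big)\to0\quad\text{a.s.} \tag{12}
$$

For $j\le n$, let $Z_n^{(j)}$ be $Z_n$ with layer $j$ set to zero. Then $\zeta_j=\log(Z_n/Z_n^{(j)})$ is also of the form covered by (11). Since $Z_n^{(j)}$ does not involve layer $j$,

$$
\Delta_j:=\mathbb E[\log Z_n\mid\mathcal G_j]-\mathbb E[\log Z_n\mid\mathcal G_{j-1}]
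=\mathbb E[\zeta_j\mid\mathcal G_j]-\mathbb E[\zeta_j\mid\mathcal G_{j-1}].
$$

Hence $\mathbb E|\Delta_j|^\theta\le4c$. The von Bahr–Esseen inequality [vBE] states that $\mathbb E|\sum_j\Delta_j|^\theta\le2\sum_j\mathbb E|\Delta_j|^\theta$ for martingale differences and $1\le\theta\le2$. It gives

$$\mathbb E|\log Z_n-\mathbb E\log Z_n|^\theta\le8cn.$$

Fix an integer $b>1/(\theta-1)$. By Markov's inequality and Borel–Cantelli, for each fixed $i$ we have $n^{-1}\log Z_{n+i}\to p$ a.s. along $n=m^b$, $m\in\mathbb N$. Together with (8), (9) and (12), this yields

$$\limsup_{m\to\infty}\bar D_{m^b}(\varepsilon)\le K\varepsilon+\frac{Tp-v_T}{g_k}\le\gamma\quad\text{a.s.}$$

Finally, $n\bar D_n(\varepsilon)$ is nondecreasing in $n$ and $(m+1)^b/m^b\to1$. So the bound holds along all $n$. This proves Theorem 2. ∎

### Recovering the earlier statements

**Vargas's Theorem 3.6.** That theorem assumes $0<\beta<R$, $p(\beta)<\lambda(\beta)$, and the integral condition in (H) for $-\eta$ as well as for $\eta$. It concludes that $\liminf_n(1-\bar D_n(\varepsilon))\ge\varepsilon$ a.s. for some $\varepsilon>0$.

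If $q:(0,\infty)\to[0,1]$ is nonincreasing and integrable, then $tq(t)\le\int q$, so $\int tq(t)^{d+1}dt\le(\int q)^2$. Applying this to both tails of $\eta$ gives (M) with $\theta=2$. The conclusion now follows from Theorem 2 with $\gamma=1/2$, since the $\varepsilon$ constructed there is less than $1/2$.

**The Bates–Chatterjee theorem.** The hypotheses of [BC, B] imply (H), (M) and $\lambda(\beta)<\infty$. Those papers use the endpoint law $h_j=\mu_j(\omega_j=\cdot)$.

If $\omega_{j+1}$ is an $\varepsilon$-atom of $f_{j+1}$, then $\omega_j$ lies among the at most $2d/\varepsilon$ neighbours of such atoms. Hence

$$D(h_j,\varepsilon')\le D(f_{j+1},\varepsilon)+2d\,\varepsilon'/\varepsilon\qquad\text{for all }\varepsilon,\varepsilon'>0.$$

When $p(\beta)<\lambda(\beta)$, Theorem 2 therefore gives $n^{-1}\sum_{j<n}D(h_j,\varepsilon_j)\to0$ a.s. for every sequence $\varepsilon_j\to0$. This is their low-temperature statement. We do not address their high-temperature converse, geometric localization, or general reference walks.
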